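\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\dd}{{\rm d}}
\numberwithin{equation}{section}

\title{Leading Mass Correction to High-Energy Bhabha Scattering\\
to All Orders in the Double-Logarithmic Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sum the double logarithms in the ${\cal O}(m_e^2/s)$ part of the wide-angle
Bhabha cross section to all orders in $\alpha$, and give the three-loop
coefficient and the asymptotic behavior explicitly. The two-loop term of our
formula differs from the one published by Penin and Zerf.
\end{abstract}

\section{Introduction}
\label{sec::int}
Wide-angle Bhabha scattering is used to measure the luminosity of
electron-positron colliders and is a standard problem for multiloop methods in
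QED. Its two-loop corrections were first found at leading power in the ratio of
the electron mass $m$ to the energy $\sqrt s$ \cite{LP}. Penin and Zerf
\cite{PZ} evaluated the two-loop ${\cal O}(m^2/s)$ term in the
double-logarithmic approximation. The two-loop amplitude with full mass
dependence has since been computed by Delto, Duhr, Tancredi and Zhu
\cite{DDTZ}. To our knowledge the power correction to the cross section is not
known beyond two loops.

Mass-suppressed double logarithms are generated by soft fermions \cite{GGLF}.
They have been resummed in several problems with two light-like directions.
These include form factors and Higgs boson amplitudes
\cite{Penin,LiuPenin,LMP,LMNW}, and forward or backward scattering
\cite{GGLF,BBF,DPT}. With more directions, all-order results exist for
amplitudes governed by a single soft fermion, such as $\gamma\gamma\to b\bar b$
\cite{FKM} and the abelian part of $gg\to Hg$ \cite{MP}. For the box diagrams
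of $gg\to HH$ the abelian logarithms have been found through three loops, but
not to all orders \cite{HuLiu}. The Bhabha problem has four charged lines and
two powers of the mass. Two soft electrons can therefore connect different
pairs of lines, or attach to each other.

In this paper we solve this problem to all orders in $\alpha$. We classify the
double-logarithmic configurations and show that none contains more than two
soft electrons. We then sum the soft photons for each configuration, extending
to four lines the idea of eikonal charge nonconservation due to Liu and Penin
\cite{LiuPenin}. The resulting cross section is Eq.~(\ref{eq::result}), and its
three-loop term is Eq.~(\ref{eq::3loop}). The method reproduces the one-loop
cross section, the all-order form factor, and a three-loop coefficient of the
$H\to\gamma\gamma$ amplitude. At two loops it confirms only part of the result
of Ref.~\cite{PZ}.

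Section~\ref{sec::2} fixes the notation. The classification is derived in
Sect.~\ref{sec::3} and applied to Bhabha scattering in Sect.~\ref{sec::4}.
Section~\ref{sec::sum} is a summary. The integrals and the three-loop check are
given in the appendices.

\section{High-energy expansion of the cross section}
\label{sec::2}
As in Ref.~\cite{PZ} we set $\rho=m^2/s$, $x=-t/s\sim1$ and
$\tau={\alpha\over4\pi}\ln^2\rho$. We remove the universal infrared factor due
to photons with transverse momentum below $m$ \cite{YFS}. In the
double-logarithmic approximation the remaining cross section is
\begin{equation}
\sigma={\alpha^2\over s}\left(\sigma_0+\rho\,\sigma_1+\ldots\right),\qquad
\sigma_n=\sum_{l=0}^\infty\tau^l\sigma_n^{(l)} .
\end{equation}
In terms of $r=(1-x)^2/x$, the leading-power term and the Born power correction
are
\begin{equation}
{\dd\sigma_0\over\dd\Omega}=e^{-4\tau}(r+1)^2,\qquad
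{\dd\sigma_1^{(0)}\over\dd\Omega}=-{4r(r+3)\over1-x}\,.
\label{eq::born}
\end{equation}
We want $\sigma_1$ as a function of $\tau$.

All particles are taken as outgoing. We use spinor products with
$s_{ab}=\ab{ab}[ba]$ and the polarization vectors
$\epsilon_+^\mu=\langle n|\gamma^\mu|k]/(\sqrt2\ab{nk})$,
$\epsilon_-^\mu=[n|\gamma^\mu|k\rangle/(\sqrt2[kn])$. With the couplings
stripped, the vertex is $\gamma^\mu$ and the propagators are
$-1/(\slashed p-m)$ and $g_{\mu\nu}/k^2$. To keep track of signs we multiply an
amplitude by an anticommuting symbol $\psi_a^\pm$ for each fermion and by a
commuting symbol $\gamma_a^\pm$ for each photon. The superscript is the
helicity. The charge $q_a$ is $+1$ for an electron and $-1$ for a positron.

A massless four-fermion amplitude has two negative helicities, labeled $1,2$,
and two positive ones, labeled $3,4$. Let $S=s_{12}$, $T=s_{13}$, $U=s_{14}$
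and $\Phi=2\ab{12}[34]\,\psi_1\psi_2\psi_3\psi_4$. There are two kinds of Born
amplitude:
\begin{align}
M_A&=\Phi\left({1\over T}+{1\over U}\right), & q_1&=q_2=-q_3=-q_4, & S&=u,
\nonumber\\
M_B&=-{\Phi\over T}\,, & q_1&=q_4=-q_2=-q_3, & U&=u .
\label{eq::MAB}
\end{align}
Small real relative corrections $\delta_A$, $\delta_B$ to these amplitudes
change the Born value of $\dd\sigma_0/\dd\Omega$ by
\begin{equation}
r^2\delta_A+x^{-2}\,\delta_B\big|_{S=s,\,T=t}+x^2\,\delta_B\big|_{S=t,\,T=s}\,.
\label{eq::interf}
\end{equation}

\section{All-order structure of the double logarithms}
\label{sec::3}
We work within Sudakov's method \cite{Sudakov} and adopt its usual premise: the
leading logarithms of a wide-angle amplitude come from nearly on-shell virtual
particles, or partons, moving along the external directions. Coulomb phases and
the running of $\alpha$ give fewer logarithms and are dropped.

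Let $p_j$ be the light-like vector of direction $j$, and $p_i$ that of another
direction. A parton of mass $m_l$ moving along $p_j$ has the momentum
\begin{equation}
l=zp_j+{w\over s_{ij}}\,p_i+l_\perp,\qquad {\bf l}_\perp^2=zw-m_l^2\,.
\label{eq::sud}
\end{equation}
Its phase space is $\dd z\,\dd w$ times an azimuthal average. We split the loop
integrals into sectors where all the $z$ and $w/s$ are strongly ordered, and
expand the integrand in each sector. At $n$ loops only the monomial
$\prod\dd z\,\dd w/(zw)$ gives $\ln^{2n}\rho$. Any other monomial is saturated
at a boundary and loses a logarithm. The logarithmic monomial need not be the
leading term of the expansion. It is integrated over
\begin{equation}
\eta={\ln(w/s)\over\ln\rho}\,,\quad \xi={\ln z\over\ln\rho}\,,\qquad
0<\xi<\eta,\quad \eta+\xi<1 .
\label{eq::domain}
\end{equation}
The limits mean that the angle to $p_j$ is small and that $zw>m^2$.

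The parton is absorbed at the light-front time $1/w$. If it is emitted by a
parton of another direction, this happens at the time $1/(zs)$. We therefore
refer to both $\eta$ and $\xi$ as times. In the light-cone gauge, strong
ordering in time factorizes a sector in the standard way \cite{LB}. The factors
are a hard tree amplitude, tree vertices for wide-angle emission, and one-loop
collinear kernels, one for each $w$. Every factor is expanded in $m$ and in the
transverse momenta of the partons that outlive it.

The power counting is that of collinear operators (see e.g.\ Ref.~\cite{BGSW}).
The kernels do not depend on $s$. In the hard amplitude and the emission
vertices, each parton beyond the four, each transverse momentum and each mass
costs a factor $1/\sqrt s$ by dimension. The total number $\kappa$ of these
units is therefore at most two. A logarithmic kernel conserves the number of
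units in its direction. In the end every unit must become a power of $m$, since
an external particle has no momentum transverse to itself.

We also need a bound on the emission vertices. They are invariant under boosts
along the $(p_i,p_j)$ axis, so $s$ enters their denominators only as $zs$.
Hence
\begin{equation}
\mbox{emission vertex}={\cal O}(z^{-\kappa/2})\qquad
\mbox{for $z\to0$ at fixed $l_\perp$.}
\label{eq::bound}
\end{equation}
The eikonal current of a photon is the one exception, because it involves the
gauge vector. We keep it exactly.

We now remove the partons one at a time, starting with the smallest $z$. Let
$z\to0$ at fixed $w$. The propagators in the parton's own direction depend on
$l$ through $l+K$, where $K$ is more energetic, and they stay finite. After the
azimuthal average they are analytic in $z$ by Eq.~(\ref{eq::sud}). A pole in
$z$ can thus come only from a photon polarization vector, or from the
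propagator $1/(2p_il)$ of an emitter in another direction $i$.

\subsection{Sudakov logarithms}
\label{sec::3.1}
Let the softest parton be a photon, say of positive helicity. Suppose first that
it is created long before it is absorbed. Since
$zw\propto\ab{il}[il]\ab{jl}[jl]$, the logarithmic monomial needs a pole in
each of the four brackets. The emission amplitude is polynomial in $\ab{jl}$
and $[jl]$. By current conservation, the absorption amplitude is the eikonal
term $\propto[ij]/([il][lj])$ plus terms proportional to the field strength,
which are regular at $z=0$. The eikonal term has no pole in $\ab{jl}$ and drops
out.

The other terms contribute only if the emission amplitude has a pole in $[il]$.
Eikonal emission has poles in angle brackets only. A field-strength term
$[il]^n[jl]^{2-n}/(2p_il)^N$ has the required pole if $N>n$. At fixed $l_\perp$
it then scales as $z^{n-1-N}$, that is, at least as $z^{-2}$. For $\kappa\le2$
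this is forbidden by Eq.~(\ref{eq::bound}).

The photon must therefore be emitted and absorbed within one kernel. At $z=0$
the singular part of its polarization vector is parallel to $l$. The Ward
identity then replaces the sum over attachments by the total charge $Q_j$ of the
partons in direction $j$. This gives the Sudakov factor
$-2\tau Q_j^2\,\dd\eta\,\dd\xi$ and changes neither momenta nor helicities. We
factor it out and pass to the next parton.

Each such photon thus sees the charge $Q_j(\eta,\xi)$ of the partons in its
direction that are present at the time $\eta$ and are more energetic than
itself. The strongly ordered photons exponentiate to
\begin{equation}
\exp\Big[-2\tau\sum_{j}\int Q_j^2\,\dd\eta\,\dd\xi\Big]
=e^{-2\tau}e^{2\tau{\cal A}},\qquad
{\cal A}=\sum_{j=1}^4\int(1-Q_j^2)\,\dd\eta\,\dd\xi\,.
\label{eq::area}
\end{equation}
Each integral runs over the triangle~(\ref{eq::domain}), whose area is $1/4$.
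Without soft electrons ${\cal A}=0$, and the massive Born amplitude is
multiplied by $e^{-2\tau}$, as found in Refs.~\cite{Penin,PZ}.

\subsection{Non-Sudakov logarithms: the softest electron}
\label{sec::3.2}
Now let the softest parton be an electron or positron, with the field $\chi$.
To have a pole in $z$ it must be emitted from another direction $i$. By
Eq.~(\ref{eq::bound}) the pole is simple and multiplies $\ab{i\chi}$ or
$[i\chi]$, since a double pole or the other spinor component would scale as
$z^{-3/2}$. The residue at $z=0$ contains
\begin{equation}
\langle i|(\slashed l+m)=\langle i|(\slashed l_\perp+m),\qquad
{\bf l}_\perp^2=-m^2 .
\end{equation}
It vanishes for $m=0$. The mass term gives one power of $m$. The term
$\slashed l_\perp$ survives the azimuthal average only with a second $l_\perp$,
and gives $m^2$.

At each end the soft electron converts a more energetic parton $a$. With the
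arrow pointing away from the hard process, the vertices are
\begin{equation}
\gamma^+\to\vartheta^{q}\psi^+,\qquad \psi^-\to\vartheta^{-q}\gamma^-,\qquad
\gamma^-\to\varphi^{q}\psi^-,\qquad \psi^+\to\varphi^{-q}\gamma^+ .
\label{eq::conv}
\end{equation}
Here $q$ is the charge of $\psi$, and the anticommuting factors are
\begin{equation}
\vartheta_a^+={\sqrt2\ab{a\chi}\over P^2},\quad
\vartheta_a^-={\sqrt2\ab{\bar\chi a}\over P^2},\quad
\varphi_a^+=-{\sqrt2[a\chi]\over P^2},\quad
\varphi_a^-=-{\sqrt2[\bar\chi a]\over P^2},
\end{equation}
where $P^2$ is the virtuality of the inner line. They follow from
$[a|\slashed\epsilon_-=\sqrt2\langle a|$ and
$\langle a|\slashed\epsilon_+=-\sqrt2[a|$.

The scalar triangle for an exchange between $a$ and $b$ is
$(\tau/s_{ab})\int\dd\eta\,\dd\xi$. Here $\eta$ and $\xi$ are the times of the
ends on $a$ and on $b$, with $\eta,\xi>0$ and $\eta+\xi<1$. The two halves of
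this triangle are the two directions in which the electron can move. The mass
term of the propagator gives, per $\dd\eta\,\dd\xi$,
\begin{equation}
\vartheta_a^{q}\vartheta_b^{-q}\to{2m\tau\over[ab]}\,,\qquad
\varphi_a^{q}\varphi_b^{-q}\to{2m\tau\over\ab{ab}}\,.
\label{eq::mrule}
\end{equation}
For the other term write $l_\perp=\beta|a\rangle[b|+\beta'|b\rangle[a|$. Then
$\beta\beta'=-m^2/s_{ab}$ and $\langle a|\slashed l_\perp|b]=-\beta's_{ab}$.
The factor $\beta$ comes from the hard amplitude, which is evaluated at
$p_a-l$ and $p_b+l$. Hence
\begin{equation}
\vartheta_a^{q}\varphi_b^{-q}\to{2m^2\tau\over s_{ab}}\,
{\partial\over\partial\beta}\bigg|_{\beta=0},\qquad
|b\rangle\to|b\rangle+\beta|a\rangle,\quad |a]\to|a]-\beta|b] .
\label{eq::m2rule}
\end{equation}

If the electron supplies $m^2$, the kernel that absorbs it uses both units. An
extra parton would have to be absorbed earlier, without a mass and without
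touching this electron. The arguments above exclude that. If the electron
supplies $m$, one unit is left. It is either a mass in the hard amplitude or one
more parton.

\subsection{Non-Sudakov logarithms: the second soft parton}
\label{sec::3.3}
In the last case some direction contains two partons with fractions $z$ and
$1-z$. No transverse momenta are allowed. The pair is therefore created by the
tree amplitude in exactly collinear kinematics. Any collinear pole of that
amplitude is removed, since it belongs to the one-parton state. The pair finally
merges through the helicity-flip vertices \cite{LB}
\begin{equation}
\psi^+(z)\,\gamma^-(1-z)\to-\sqrt2\,qm\,{1-z\over\sqrt z}\,\psi^-,\qquad
\psi^+(z)\,\psi^+(1-z)\to-{\sqrt2\,qm\over\sqrt{z(1-z)}}\,\gamma^+ ,
\label{eq::flip}
\end{equation}
or their parity images. Here $q$ is the charge of the first fermion, and the
measure is ${\alpha\over4\pi}\dd z\,\dd w/w$. For $z\to0$ these vertices
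reproduce Eq.~(\ref{eq::mrule}).

Let $z$ now be the fraction of the softer member of the pair. Its creation
amplitude scales as $z^{-1/2}$ for an electron and as $z^{-1}$ for a photon. Its
absorption~(\ref{eq::flip}) scales as $z^{-1/2}$ for an electron and as $z$ for
a photon. In between, the softest electron may convert it. This can happen only
once, since the two ends of that electron lie in different directions. Taking
each of these directions as the gauge vector of the other, we have
$\ab{ab}=\sqrt{z_az_b}\ab{ij}$ with no term linear in transverse momenta. A
conversion therefore gives exactly $z^{-1/2}$. The four possibilities are
\begin{equation}
e:\ {\dd z\over z}\,,\qquad \gamma\to e:\ {\dd z\over z^2}\,,\qquad
\gamma:\ \dd z\,,\qquad e\to\gamma:\ \dd z\,.
\label{eq::four}
\end{equation}
The first is a second exchange of the type~(\ref{eq::mrule}). The second
contributes through its first subleading term in $z$. The last two give no
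logarithm.

It remains to exclude massless rescatterings of the pair, which would add loops
at no cost in $m$. Consider the softest parton in a sequence of such
rescatterings. If it is not converted, Sects.~\ref{sec::3.1} and~\ref{sec::3.2}
require it to be emitted at wide angle and absorbed with a mass. There is then
no rescattering.

Suppose that it is converted. A parton created in a collinear kernel has an
amplitude ${\cal O}(z^{1/2})$ if it is an electron. If it is a photon, it
couples through its field strength and the amplitude is ${\cal O}(z)$. Both are
too small even after the conversion, so the parton is emitted at wide angle.
After the conversion it is a photon with amplitude $z^{-1}$ or an electron with
amplitude $z^{-3/2}$. The vanishing of the massless residues found above means
that a massless kernel is ${\cal O}(z)$ for an incoming photon and
${\cal O}(z^{1/2})$ for an incoming electron. Only the electron can give a
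logarithm.

After the conversion the pair has the quantum numbers of the external fermion.
The partner of this electron is thus a photon, and the rescattering is Compton
scattering. Let $z'$ be the fraction of the outgoing electron. At $z\to0$ the
two Compton denominators are $w$ and $-(1-z')w$. The new pair is therefore
created with an amplitude of the form
\begin{equation}
{\sqrt{z'}\over1-z'}\times\mbox{polynomial in }z' .
\end{equation}
No conversion is left, so a further logarithm would need $z'^{\,-1/2}$ at
$z'\to0$ or $(1-z')^{-2}$ at $z'\to1$. Neither is present, and rescatterings do
not contribute. With a charged partner, photon exchange would supply a
singularity at $z'=0$ and could build a ladder of the kind found in
Ref.~\cite{Bc}.

Apart from Sudakov photons, the complete list at ${\cal O}(m^2)$ is thus:
\begin{enumerate}
\item[(a)] one soft electron exchanged between two energetic lines;
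\item[(b)] two soft electrons exchanged between energetic lines;
\item[(c)] a soft photon that a softer electron converts into a second soft
electron.
\end{enumerate}

\section{Resummation of the ${\cal O}(\rho)$ corrections to Bhabha scattering}
\label{sec::4}
Besides Eq.~(\ref{eq::MAB}) we need the massless annihilation amplitudes
\cite{KS} and the helicity-flip Compton amplitude:
\begin{align}
H_4&=\psi_n^-\psi_p^+\gamma_c^-\gamma_d^+\,{2\ab{nc}^2\over\ab{nd}\ab{dp}}\,,
\qquad
H_5=H_4\,\gamma_b^+\,{\sqrt2\,q_n\ab{np}\over\ab{nb}\ab{bp}}\,,
\nonumber\\
H_m&=\psi_1^-\psi_2^-\gamma_3^+\gamma_4^+\,{2m\ab{12}[34]^2\over TU}\,.
\end{align}
The massless tree amplitude with two photons of equal helicity vanishes. A soft
electron therefore does not contribute at ${\cal O}(m)$, and the single-flip
amplitudes get only the factor $e^{-2\tau}$. All non-Sudakov terms of
$\sigma_1$ then follow from Eq.~(\ref{eq::interf}). Below, $\Delta M$ is a
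correction to $M_{A,B}$ with $e^{-2\tau}$ omitted.

The charges in Eq.~(\ref{eq::area}) are found as follows. Let a soft electron
have its ends at the time $\eta_1$ on line $a$ and at the time $\xi_1$ on
another line, and let it raise the charge of line $a$ by $c$. Then
\begin{equation}
Q_a(\eta,\xi)=q_a-c\,\theta(\eta_1-\eta)\,\theta(\xi_1-\xi)\,.
\label{eq::charge}
\end{equation}
For $\eta_1>\xi_1$ the electron moves along $a$, and until it is absorbed only
photons softer than itself see it. For $\eta_1<\xi_1$ it is emitted by $a$, and
the second step function follows from the first. The shifts due to different
electrons add. The regions affected on the two lines join along $\eta=\xi$ into
a rectangle of area $A_1=\eta_1\xi_1$.

\subsection{Single soft electron exchange}
Both inner lines are photons, so ${\cal A}=A_1$. The integral is $g(\tau)/2$,
where \cite{LiuPenin}
\begin{equation}
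g(\tau)=2\int_0^1\dd\eta\int_0^{1-\eta}\dd\xi\,e^{2\tau\eta\xi}.
\end{equation}
The two external fermions must have opposite charges. For the pair $(3,4)$ we
substitute $\gamma_3\gamma_4\to-\vartheta_3\vartheta_4\psi_3\psi_4$ in $H_m$.
For the pair $(1,3)$ we take $H_4$ with $(n,p,c,d)=(2,4,1,3)$ and substitute
$\gamma_1\gamma_3\to\vartheta_3\varphi_1\psi_1\psi_3$. The derivative in
Eq.~(\ref{eq::m2rule}) gives $4\ab{21}/\ab{34}$. The results are
\begin{equation}
\Delta M_{34}=-m^2\tau g\,{\Phi\over TU}\,,\qquad
\Delta M_{13}=-2m^2\tau g\,{\Phi\over ST}\,.
\label{eq::single}
\end{equation}
In case $B$ each term occurs twice. In case $A$ the second occurs twice as it
stands and twice with $T\to U$.

\subsection{Soft electron pair exchange}
From now on $\int$ denotes the integral over $\eta_1,\xi_1,\eta_2,\xi_2>0$ with
$\eta_n+\xi_n<1$. Its part with $\eta_1>\eta_2$ and $\xi_1<\xi_2$ is denoted by
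$\int_\times$. We put $A_n=\eta_n\xi_n$, $v_+=\max(v,0)$ and
\begin{equation}
\omega(v,v')=\tfrac12\left[v_+^2-(v-v')_+^2\right].
\end{equation}
This is the area of the region $0<\xi<\eta<v$, $\xi<v'$. Exchanges between
disjoint pairs of lines would need a four-photon tree amplitude. The two
electrons therefore share both lines or one line.

\paragraph{Two lines of equal helicity.}
On lines 3 and 4 we have $\psi\to\varphi\vartheta\psi$. The exchanges are nested,
and $\varphi_3\vartheta_3\varphi_4\vartheta_4\to4m^2\tau^2/S$. This requires
$q_3=-q_4$, that is, case $B$. The two assignments of the inner charges give the
hard amplitude $-\Phi/T-\Phi/U$. The neutral region lies between the two
rectangles, so ${\cal A}=A_1-A_2$. As shown in Appendix~\ref{app::A}, the
integral is $f/24$, where
\begin{equation}
f(\tau)=12\int_\times e^{2\tau(A_1+A_2-2\eta_2\xi_1)}
\label{eq::f}
\end{equation}
is the function of Refs.~\cite{Penin,LiuPenin}. Each of the pairs $(1,2)$ and
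$(3,4)$ gives
\begin{equation}
\Delta M=m^2\tau^2f\,{\Phi\over6TU}\,.
\label{eq::nested}
\end{equation}

\paragraph{Two lines of opposite helicity.}
Now the exchanges are crossed, and
$\vartheta_a\varphi_a\varphi_b\vartheta_b\to-4m^2\tau^2/s_{ab}$. The hard
amplitude $M'$ is the Born amplitude with $q_a$ and $q_b$ interchanged. Where
the two rectangles overlap, $Q^2=1$. For $q_a=-q_b$ the rest of each rectangle
is neutral, and the integral is $f/12$. For $q_a=q_b$,
Eq.~(\ref{eq::charge}) gives $|Q|=2$ in the part of a rectangle that lies
outside the overlap and belongs to the line of its inner end. The integral is
then $f_+/12$, where
\begin{align}
f_+(\tau)&=12\int_\times e^{2\tau(A_1+A_2-2\eta_2\xi_1-4D)},\nonumber\\
D&=\omega(\xi_1-\eta_2,\eta_1-\eta_2)+\omega(\eta_2-\xi_1,\xi_2-\xi_1)\,.
\end{align}
Each of the four pairs $(a,b)$ gives
\begin{equation}
\Delta M=-{m^2\tau^2\over3s_{ab}}\,M'\times
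\begin{cases}f,&q_a=-q_b,\\ f_+,&q_a=q_b.\end{cases}
\label{eq::crossed}
\end{equation}
In case $A$ we have $M'=-\Phi/s_{ab}$. In case $B$ we have $M'=M_A$ for
$s_{ab}=T$ and $M'=M_B$ for $s_{ab}=U$.

\paragraph{Three lines.}
Let line 3 be shared. Its outer vertex $\vartheta_3$ is contracted with
$\vartheta_4$, which requires case $B$. Its inner vertex $\varphi_3$ is
contracted with $\varphi_c$, where $(c,n)=(1,2)$ or $(2,1)$. The hard amplitude
is $H_4$ with $p=3$ and $d=4$, and the substitutions give
\begin{equation}
\psi_n\psi_3\psi_c\psi_4\,{2\ab{nc}^2\over\ab{n4}\ab{43}}\,
{4m^2\tau^2\over\ab{3c}[34]}=-4m^2\tau^2{\Phi\over S\,s_{3c}}\,.
\end{equation}
We used momentum conservation, $\ab{n4}[43]=-\ab{nc}[c3]$.

Let $\eta_1>\eta_2$ be the times on line 3. The rectangles overlap only on this
line, in an area $O$ where $Q_3^2=1$. The inner rectangle alone covers an area
$P$ of this line, where $Q_3=q_3+q_c$. These areas are
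\begin{equation}
O=\omega\big(\eta_2,\min(\xi_1,\xi_2)\big),\qquad P=\omega(\eta_2,\xi_2)-O\,.
\end{equation}
The integrals for $c=1$ and $c=2$ are $h/8$ and $h_+/8$, with
\begin{equation}
h(\tau)=8\int_{\eta_1>\eta_2}e^{2\tau(A_1+A_2-2O)},\qquad
h_+(\tau)=8\int_{\eta_1>\eta_2}e^{2\tau(A_1+A_2-2O-4P)}.
\end{equation}
The four choices of the shared line contribute equally. Their sum is
\begin{equation}
\Delta M=-2m^2\tau^2{\Phi\over S}\left({h\over T}+{h_+\over U}\right).
\label{eq::three}
\end{equation}

\subsection{Conversion of a soft photon}
Let direction 1 contain the photons $\gamma_c^-$ and $\gamma_b^+$ with fractions
$1-z$ and $z$. Let the softer electron connect $\gamma^+_b$ to line 3, so that
$q_1=-q_3$. The amplitude $H_5$ has no pole when two photons are collinear. With
$(n,p,d)=(2,4,3)$ it equals
\begin{equation}
\psi_2\psi_4\gamma_c\gamma_b\gamma_3\;{1-z\over z}\,
{2\sqrt2\,q_2\ab{21}\ab{24}\over\ab{23}\ab{34}\ab{14}}\,.
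\end{equation}
The conversion gives $\gamma_b\gamma_3\to-2m\tau\,\psi_b\psi_3/(\sqrt z\,[13])$.
We then apply Eq.~(\ref{eq::flip}) and use $\ab{14}[13]=\ab{24}[32]$. The result
is
\begin{equation}
-4q_1q_2\,m^2\tau\,{\Phi\over SU}\;{\alpha\over4\pi}\,{\dd w\over w}\,
{(1-z)^2\over z^2}\,\dd z\,.
\end{equation}
The coefficient of $1/z$ in $(1-z)^2/z^2$ is $-2$.

Let $(\eta_1,\xi_1)$ be the variables~(\ref{eq::domain}) of parton $b$. Let
$\eta_2$ be the time of its conversion, and $\xi_2$ the time of the end on line
3. The conversion precedes the absorption, so $\eta_2<\eta_1$. Parton $b$ is
more energetic than the electron that converts it, so $\xi_1<\xi_2$ and
$\xi_1<\eta_2$. This is one half of the crossed region.

Before the time $\eta_1$ the energetic parton in direction 1 is neutral. Parton
$b$ is charged only after the time $\eta_2$. The neutral region is therefore the
union of the two rectangles. Its area is symmetric under
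$(\eta_1,\xi_1)\leftrightarrow(\xi_2,\eta_2)$, which exchanges the two halves of
the crossed region. The integral is thus $k/24$, and
\begin{equation}
\Delta M=q_1q_2\,m^2\tau^2k\,{\Phi\over3SU}\,,\qquad
k(\tau)=12\int_\times e^{2\tau(A_1+A_2-\eta_2\xi_1)} .
\label{eq::convres}
\end{equation}
There is one such term for each ordered pair of lines with opposite helicities
and opposite charges. This gives four terms in case $B$. In case $A$ there are
four more, with $U\to T$.

\subsection{The cross section}
Adding Eqs.~(\ref{eq::single}), (\ref{eq::nested}), (\ref{eq::crossed}),
(\ref{eq::three}) and (\ref{eq::convres}) and dividing by the Born amplitudes,
we get
\begin{align}
{\delta_A\over m^2}&=-{4\tau g\over S}
+\tau^2\left[{4k\over3S}-{2f\over3}\,{T^2+U^2\over STU}\right],
\nonumber\\
{\delta_B\over m^2}&=\tau g\left({2\over U}+{4\over S}\right)
+\tau^2\left[{2f\over3T}+{f-2f_+\over3U}+{2h\over S}
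+\left(2h_++{4k\over3}\right){T\over SU}\right].
\end{align}
Equations~(\ref{eq::born}) and (\ref{eq::interf}) now give the all-order result
\begin{equation}
\boxed{\;{\dd\sigma_1\over\dd\Omega}={e^{-4\tau}\over1-x}
\Big[(r^2+4r+2)\,C_1+r^2C_2+r(r+3)\,C_3-\tfrac23\,r(r+1)(2r+5)\,\tau^2f\Big]\;}
\label{eq::result}
\end{equation}
with
\begin{align}
C_1&=-2\tau g+\tfrac13\tau^2\left(2f_+-f+6h_++4k\right),\nonumber\\
C_2&=4\tau g-\tfrac43\tau^2k\,,\\
C_3&=-4+C_2+2\tau^2(h-h_+)\,.\nonumber
\end{align}

With the series of Appendix~\ref{app::A}, the square bracket in
Eq.~(\ref{eq::result}) becomes
\begin{align}
&-4r(r+3)+(6r^2+4r-4)\,\tau-\tfrac43\left(r^3+2r^2-6r-5\right)\tau^2
\nonumber\\
&\qquad-\tfrac1{45}\left(12r^3+30r^2-73r-62\right)\tau^3+{\cal O}(\tau^4)\,.
\label{eq::series}
\end{align}
The two- and three-loop coefficients of the cross section are therefore
\begin{align}
{\dd\sigma_1^{(2)}\over\dd\Omega}&=
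-{4+152x-332x^2+284x^3-332x^4+152x^5+4x^6\over3(1-x)x^3}\,,
\label{eq::2loop}\\
{\dd\sigma_1^{(3)}\over\dd\Omega}&=
{228+3162x-8867x^2+8376x^3-8867x^4+3162x^5+228x^6\over45(1-x)x^3}\,.
\label{eq::3loop}
\end{align}
For $\tau\to\infty$ the three-line exchange dominates, and
\begin{equation}
{\dd\sigma_1\over\dd\Omega}\sim{8\sqrt2\,\pi\over\tau}\,e^{-13\tau/4}\,
{1+x^4\over(1-x)x^2}\,.
\label{eq::asym}
\end{equation}
Up to powers of $\tau$, the ratio $\sigma_1/\sigma_0$ grows as $e^{3\tau/4}$.
The corresponding ratio for the form factor grows only as $e^{\tau/2}$
\cite{LiuPenin}.

\subsection{Comparison with known results}
The rules of Sect.~\ref{sec::3} pass four checks.
\begin{enumerate}
\item The ${\cal O}(\tau)$ term of Eq.~(\ref{eq::series}), divided by $1-x$, is
$(6-20x+24x^2-20x^3+6x^4)/((1-x)x^2)$. This is the one-loop soft electron term
of Ref.~\cite{PZ}, which was checked there against the exact cross section.

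\item For a single vector vertex $M'=-M$, and Eq.~(\ref{eq::crossed}) gives the
form factor $e^{-\tau}[1+m^2\tau^2f/(3T)]$. This is the all-order result of
Refs.~\cite{Penin,LiuPenin}, confirmed at three loops in Ref.~\cite{FLSS}.

\item Applied to $H_m$, the rules give a relative one-loop correction $-\tau$
from the exchange between the photons. An exchange between a photon $a$ and a
fermion $b$ gives $\tau TU/(Ss_{ab})$, and the four such terms sum to $-2\tau$.
The total, $-3\tau$, is the known non-Sudakov correction \cite{FKM}.

\item Appendix~\ref{app::B} reproduces the abelian three-loop ${\cal O}(m^3)$
coefficient of $H\to\gamma\gamma$. This tests the conversion of soft partons and
the extraction of $\dd z/z$ from a $\dd z/z^2$ integrand.
\end{enumerate}

At two loops we do not agree with Ref.~\cite{PZ}. The numerator found there is
\[
4+176x-456x^2+476x^3-456x^4+176x^5+4x^6 .
\]
Equation~(\ref{eq::2loop}) exceeds that result by $4(6r^2-7r-2)/(3(1-x))$. At
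$x=1/2$ the coefficient is $-265/3$ instead of $-233/3$.

We do confirm three of its parts: the square of the one-loop amplitude, the
one-particle reducible term, and the irreducible pair exchange term
$(1+x^4)/(3(1-x)x^2)$. The last one follows from Eqs.~(\ref{eq::nested}) and
(\ref{eq::crossed}). In Ref.~\cite{PZ} all pair exchanges are reduced to
two-line integrals, and no three-line term~(\ref{eq::three}) is listed. That
term is the known correction $-2\tau$ of the third check inserted into
$\Delta M_{34}$, with a factor $1/2$ from time ordering. The rest of the
difference lies in the diagrams with a soft photon and a soft electron. The
expansion of the exact amplitude \cite{DDTZ} would test Eq.~(\ref{eq::2loop})
directly. It is distributed as computer files, and we have not made this
comparison.

\section{Summary}
\label{sec::sum}
We have obtained the ${\cal O}(m^2/s)$ correction to the wide-angle Bhabha cross
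section to all orders in the double-logarithmic approximation. A finite formula
exists for two reasons. Each soft electron costs a power of the mass, and the one
ladder that could evade this counting ends because the photon is neutral. The
soft photons exponentiate into an area weighted by the squared charge of each
jet. Compared with the form factor there are three new effects: pair exchange
among three lines, doubly charged jets, and the conversion of a soft photon. The
first of them determines the asymptotic behavior. The two-loop term differs from
the published double-logarithmic result, and the terms from three loops on are
new.

\appendix
\section{Evaluation of the integrals}
\label{app::A}
All the moments below follow from
$\int a^ib^j(1-a-b)^n\,\dd a\,\dd b=i!\,j!\,n!/(i+j+n+2)!$ on the unit triangle.
In particular,
\begin{equation}
g=1+{\tau\over6}+{\tau^2\over45}+\ldots
\end{equation}

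In the crossed region put $a=\eta_2$, $b=\xi_1$, $a'=\eta_1-a$, $b'=\xi_2-b$ and
$v=1-a-b$. Then $0<a',b'<v$, and the area in Eq.~(\ref{eq::f}) is $a'b+b'a$. The
coefficient of $(2\tau)^n$ in $f/12$ is
\begin{equation}
\sum_{i+j=n}\int{a^ib^jv^{n+2}\over(i+1)!\,(j+1)!}\,\dd a\,\dd b
={2\,(n+1)!\over(2n+4)!}\sum_{i=1}^{n+1}{1\over i}\,.
\label{eq::fcoef}
\end{equation}
In the nested region put $\eta_2=y\eta_1$ and $\xi_2=y'\xi_1$. The corresponding
coefficient is
\begin{equation}
{(n+1)!^2\over n!\,(2n+4)!}\int_0^1\dd y\int_0^1\dd y'\,(1-yy')^n ,
\end{equation}
which is half of Eq.~(\ref{eq::fcoef}). The nested integral is thus $f/24$, a
relation known from Ref.~\cite{LiuPenin}.

Let an overline denote the average over the relevant region. In the crossed
region $\overline{\eta_2\xi_1}=12\int abv^2\,\dd a\,\dd b=1/30$. With
$y=|b-a|$,
\begin{equation}
\overline D=12\int_{v+y<1}\dd v\,\dd y\;v
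\left[{vy^2\over2}-{y^3-(y-v)_+^3\over6}\right]={1\over48}\,.
\end{equation}

In the three-line region $\overline{A_1+A_2}=1/6$. A point $(\eta,\xi)$ lies in
a given rectangle with probability $(1-\eta-\xi)^2$, so
\begin{equation}
\overline O=\int_{\xi<\eta}(1-\eta-\xi)^4\,\dd\eta\,\dd\xi={1\over60}\,.
\end{equation}
A point contributes to $P$ if $\xi<\eta<\eta_2$ and $\xi_1<\xi<\xi_2$. Put
$y=\eta_2-\xi$ and $v=1-2\xi-y$, and integrate over $\eta,\xi_2,\eta_1,\xi_1$.
This leaves
\begin{equation}
\overline P=8\int_{\xi,y,v>0}\dd\xi\,\dd y\;y\,v\,\xi\left(v+{\xi\over2}\right)
={1\over144}\,.
\end{equation}
Up to ${\cal O}(\tau^2)$ terms, therefore,
\begin{equation}
f=1+{\tau\over5},\quad f_+=1+{\tau\over30},\quad k=1+{4\tau\over15},\quad
h=1+{4\tau\over15},\quad h_+=1+{19\tau\over90}\,.
\end{equation}
Through three loops this gives
\begin{align}
C_1&=-2\tau+\tfrac{10}3\tau^2+\tfrac{31}{45}\tau^3,\qquad
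C_2=4\tau-\tfrac23\tau^2-\tfrac4{15}\tau^3,\nonumber\\
C_3&=-4+4\tau-\tfrac23\tau^2-\tfrac7{45}\tau^3 .
\end{align}

The behavior at large $\tau$ is set by the maximum of ${\cal A}$. For $g$ it is
$1/4$. For $k$ it is the maximum of $\eta_1(1-\eta_1)+\eta_2(\eta_1-\eta_2)$,
which is $1/3$. This also bounds the areas in $f$ and $f_+$.

For $h$ and $h_+$ there are three cases. If $\xi_2<\min(\xi_1,\eta_2)$, then
$A_2<2O$ and ${\cal A}\le1/4$. If $\xi_1<\min(\xi_2,\eta_2)$, then
${\cal A}\le\xi_1(1-2\eta_2)+\eta_2(1-\eta_2)\le1/3$. Otherwise $P=0$ and
${\cal A}=\eta_1\xi_1+\eta_2(\xi_2-\eta_2)$. This reaches $3/8$ at
$\eta_1=\xi_1=1/2$, $\eta_2=1/4$, $\xi_2=3/4$. The integral factorizes near this
point, and Laplace's method gives
\begin{equation}
h\sim h_+\sim8\cdot\sqrt{\pi\over2\tau^3}\,e^{\tau/2}\cdot
\sqrt{\pi\over\tau^3}\,e^{\tau/4}={4\sqrt2\,\pi\over\tau^3}\,e^{3\tau/4}.
\end{equation}
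Hence $C_1\sim2\tau^2h_+$ dominates Eq.~(\ref{eq::result}), and
Eq.~(\ref{eq::asym}) follows.

\section{A three-loop check}
\label{app::B}
Consider the fermion-loop amplitude $H\to\gamma_1^+\gamma_2^+$ with $s=m_H^2$.
Divide it by its one-loop ${\cal O}(m)$ value. The abelian ${\cal O}(\rho)$ term
is then \cite{LMP}
\begin{equation}
\rho\left[-4g(-\tau)+\left({1\over45}-{2\over9}\right)\tau^2
+{\cal O}(\tau^3)\right],
\label{eq::hgg}
\end{equation}
where $1/45$ comes from the diagrams with two fermion loops. In Ref.~\cite{LMP}
this was derived by a different method and checked against the numerical
three-loop result of Ref.~\cite{Nig}. The first term is the Sudakov dressing of
one soft electron. We show that three soft electrons, each with one mass
insertion, give the rest. We do not claim to have classified all configurations
at ${\cal O}(m^3)$.

The hard vertex is $\psi_1^+\psi_2^+[12]$, with two charge assignments. By
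Eq.~(\ref{eq::mrule}) the one-loop amplitude is $2m\tau[12]/\ab{12}$. Three
nested exchanges multiply the vertex by $-(2m\tau)^3/(\ab{12}^2[12])$. They have
four charge assignments and the volume $1/6!$. Their relative contribution is
$\rho\tau^2/45$.

In the remaining configurations the three electrons have opposite time orderings
on the two sides. This region has the volume $5/6!=1/144$. By symmetry, let the
most energetic splitting lie along $p_1$, with fractions $z$ and $\bar z=1-z$.
There are two families. We omit the factors of $\tau$.

In the first family the splitting is a fermion pair. Its creation amplitude is
proportional to $1/\sqrt{z\bar z}$. Together with Eq.~(\ref{eq::flip}) this
gives $2m[12]/(\ab{12}z\bar z)$. The two softer electrons connect line 2 to the
member with fraction $z$, which gives $-4m^2/(zs)$.

In the second family the splitting consists of the fermion and a photon with
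fraction $z$. A second photon has the fraction $z'\ll z,\bar z$, and both
photons are converted. If the second photon moves along $p_2$, the three tree
diagrams give
\begin{equation}
{2[12]^2\over s\ab{12}}\sqrt{\bar z\bar z'}
\left({1\over\bar z\bar z'}+{1\over\bar zz'}+{1\over z\bar z'}\right).
\end{equation}
Equations~(\ref{eq::mrule}) and (\ref{eq::flip}) multiply this by
$-4m^3/([12]\,zz'\sqrt{\bar z\bar z'})$. If the second photon moves along $p_1$,
it has negative helicity and the tree amplitude tends to
$2[12]/(sz\sqrt{\bar z})$. It is converted and then absorbed by the first
photon, and the rules give the factor $-4m^3/(\ab{12}zz'\sqrt{\bar z})$. The
coefficient of $1/z'$ is the same in the two cases.

Both families thus lead to the integrand
\begin{equation}
-{8m^3[12]\over s\ab{12}}\,{\dd z\over z^2(1-z)}\,,\qquad
{1\over z^2(1-z)}={1\over z^2}+{1\over z}+{1\over1-z}\,.
\end{equation}
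Each end of the $z$ interval gives a logarithm with unit coefficient. With two
families, two charge assignments and two ends, the relative contribution is
$-4\rho\tau^2\cdot8/144=-2\rho\tau^2/9$. This agrees with Eq.~(\ref{eq::hgg}).

\begin{thebibliography}{99}
\bibitem{LP} A.~A.~Penin, Phys.\ Rev.\ Lett.\ {\bf 95} (2005) 010408;
T.~Becher and K.~Melnikov, JHEP {\bf 06} (2007) 084.
\bibitem{PZ} A.~A.~Penin and N.~Zerf, Phys.\ Lett.\ B {\bf 760} (2016) 816,
erratum {\bf 771} (2017) 637, arXiv:1606.06344.
\bibitem{DDTZ} M.~Delto, C.~Duhr, L.~Tancredi and Y.~J.~Zhu, arXiv:2311.06385.
\bibitem{GGLF} V.~G.~Gorshkov, V.~N.~Gribov, L.~N.~Lipatov and G.~V.~Frolov,
Sov.\ J.\ Nucl.\ Phys.\ {\bf 6} (1968) 95.
\bibitem{Penin} A.~A.~Penin, Phys.\ Lett.\ B {\bf 745} (2015) 69;
T.~Liu, A.~A.~Penin and N.~Zerf, arXiv:1705.07910.
\bibitem{LiuPenin} T.~Liu and A.~A.~Penin, arXiv:1709.01092;
JHEP {\bf 11} (2018) 158, arXiv:1809.04950.
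\bibitem{LMP} T.~Liu, S.~Modi and A.~A.~Penin, JHEP {\bf 02} (2022) 170,
arXiv:2111.01820.
\bibitem{LMNW} Z.~L.~Liu, B.~Mecaj, M.~Neubert and X.~Wang,
JHEP {\bf 01} (2021) 077.
\bibitem{BBF} G.~Bell, P.~B\"oer and T.~Feldmann, arXiv:2205.06021.
\bibitem{DPT} M.~Delto, A.~A.~Penin and L.~Tancredi, arXiv:2510.04914;
arXiv:2610.37531.
\bibitem{FKM} V.~S.~Fadin, V.~A.~Khoze and A.~D.~Martin, Phys.\ Rev.\ D
{\bf 56} (1997) 484; M.~Melles and W.~J.~Stirling, Phys.\ Rev.\ D {\bf 59}
(1999) 094009.
\bibitem{MP} K.~Melnikov and A.~A.~Penin, arXiv:1602.09020.
\bibitem{HuLiu} Z.~Hu and T.~Liu, arXiv:2509.06381.
\bibitem{YFS} D.~R.~Yennie, S.~C.~Frautschi and H.~Suura, Annals Phys.\
{\bf 13} (1961) 379.
\bibitem{Sudakov} V.~V.~Sudakov, Sov.\ Phys.\ JETP {\bf 3} (1956) 65.
\bibitem{LB} G.~P.~Lepage and S.~J.~Brodsky, Phys.\ Rev.\ D {\bf 22} (1980) 2157.
\bibitem{BGSW} M.~Beneke, M.~Garny, R.~Szafron and J.~Wang,
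JHEP {\bf 03} (2018) 001.
\bibitem{Bc} G.~Bell, P.~B\"oer, T.~Feldmann, D.~Horstmann and V.~Shtabovenko,
arXiv:2412.14149.
\bibitem{KS} R.~Kleiss and W.~J.~Stirling, Phys.\ Lett.\ B {\bf 179} (1986) 159.
\bibitem{FLSS} M.~Fael, F.~Lange, K.~Sch\"onwald and M.~Steinhauser,
arXiv:2202.05276.
\bibitem{Nig} M.~Niggetiedt, JHEP {\bf 04} (2021) 196.
\end{thebibliography}

\end{document}
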